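\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bt}{\bar{\tau}}
\newcommand{\bs}{\bar{\sigma}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\textbf{Running String Backgrounds in String Geometry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Honda and Sato showed that a static configuration of a string geometry model is a solution if and only if the embedded string background satisfies the lowest-order string equations. We extend this equivalence to off-shell backgrounds. We let the metric, the $B$-field and the dilaton depend on the string geometry time, and find all configurations of this type that solve the same model in the continuum limit. Besides the on-shell backgrounds, they are exactly the trajectories of the one-loop renormalization group flow, with the time-time component of the metric given by the central charge deficit summed along the string. On a closed Riemannian target with nowhere vanishing deficit, every trajectory extends to a solution to all orders in $1/N$, where $N$ is the number of lattice points on the string. For models whose higher-derivative terms are nonseparable contractions, we prove that the static equivalence holds to all orders in $\alpha'$ and that the running solutions persist. An energy decreases along the running solutions, so that its minimization becomes a dynamical process.
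\end{abstract}

\tableofcontents

\section{Introduction}

String perturbation theory is set up around a background that already satisfies the conditions for Weyl invariance. A formulation that selects one of these backgrounds has to compare them with backgrounds that violate the conditions, and has to say how the latter evolve.

String geometry theory \cite{Sato} is a proposal for such a formulation. It is a gravitational theory on a space of strings, with an additional coordinate $\bt$ called the string geometry time. Honda and Sato \cite{HS} embedded a metric, a $B$-field and a dilaton in its fields. They showed that the resulting configuration is a solution if and only if the embedded background is on shell, and proposed to select a vacuum by minimizing an energy. The equivalence was extended to the ten-dimensional supergravities in the limit $\alpha'\to0$ in \cite{HST}. A potential for string backgrounds was derived in \cite{NST}, and tunneling between its minima was discussed in \cite{Sato25}. The embeddings of \cite{HS,HST,NST} do not depend on $\bt$, and the equivalences of \cite{HS,HST} concern only the equations of lowest order in $\alpha'$.

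In this paper, we go beyond both restrictions. First, in the model of \cite{HS} itself, we allow the embedded background to depend on $\bt$. We show that the equations of motion are then equivalent, in the continuum limit, to the renormalization group (RG) flow of the sigma model. The solutions of \cite{HS} form the one remaining branch. Second, we show that no obstruction appears at any order in the lattice expansion. Third, we give a combinatorial condition on higher-derivative terms under which the truncation holds to all orders in $\alpha'$.

That strong dilaton friction turns time evolution into RG flow is an old idea. Schmidhuber and Tseytlin \cite{ST} obtained it for a large central charge, near fixed points and with the momentum constraints set aside. Perelman \cite[Sec.~6]{Perelman} and Cabezas-Rivas and Topping \cite{CT} built approximate Ricci-flat metrics and solitons from a Ricci flow by means of a large parameter in the lapse. In these works the large parameter is supplied from outside, and the flow acts on one copy of the target. Here there is neither a cosmological term nor an auxiliary sphere. The friction is produced by the points of the string, each of which carries a copy of the target. It therefore depends on the position of the whole string, and the estimates must be uniform in the dimension. We treat all the constraints, and we show that the flow is necessary as well as sufficient.

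The paper is arranged as follows. Sec.~2 defines the model and its regularization. Sec.~3 introduces the running configuration and derives the equivalence with the RG flow. Secs.~4 and 5 treat the corrections in $1/N$ and in $\alpha'$. Sec.~6 concerns the energy and the selection of a background. Sec.~7 contains the conclusion and the open points.

\section{String geometry model}

We start from the action of \cite{HS},
\begin{equation}\label{action}
S=\frac{1}{G_N}\int\mathcal{D}\bar h\,\mathcal{D}X\,\mathcal{D}\bt\,\sqrt{|\bG|}\,e^{-2\Phi}
\Big[\bR+4\nabla_I\Phi\nabla^I\Phi-\frac1{12}\bH\cdot\bH\Big],\qquad \bH=d\bB .
\end{equation}
The index $I$ runs over the direction of $\bt$, which we denote by $0$, and the directions of $X^\mu(\bs)$, which we denote by $a,b,c,e$. A dot between two tensors contracts all their indices, without factorials. The string $X$ maps into a target manifold $M$. The worldsheet metric $\bar h$ is a label that is not differentiated.

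The configurations of \cite{HS} contain the divergent factor $\delta_{\bs\bs}$. We define it by a lattice of $N$ sites with spacing $\epsilon$, where $N$ does not depend on $\bt$:
\begin{equation}
\int d\bs\,\bar e\to\epsilon\sum_{i=1}^N,\qquad \delta_{\bs\bs'}\to\frac{\delta_{ij}}{\epsilon},\qquad
X\to(x_1,\dots,x_N)\in Y:=M^N .
\end{equation}
For a tensor $T$ on $M$, let $\hat T$ be the sum of its pull-backs from the $N$ factors of $Y$. For a scalar and for a tensor of rank two, $\hat T$ is the lattice form of
\begin{equation}
\int d\bs\,\bar e\,\delta_{\bs\bs}\,T(X(\bs))\qquad\text{and}\qquad
\delta_{\bs_1\bs_1}\delta_{\bs_1\bs_2}T_{\mu\nu}(X(\bs_1)),
\end{equation}
respectively. The spacing cancels, and the continuum limit is $N\to\infty$. With its profile functions set to one, the configuration of \cite{HS} is
\begin{equation}\label{static}
\bG=-d\bt^2+\hat G,\qquad \bB=\hat B,\qquad \Phi=\hat\phi .
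\end{equation}

We will use the same tensors on $M$, on $Y$ and on the string manifold. For a metric $g$, a two-form $b$ with $H=db$ and a function $f$ on any manifold, we set
\[
D_a=\nabla_a-\nabla_af,\qquad \Delta_f=D^a\nabla_a,\qquad dm=e^{-f}d\mathrm{vol}_g,
\]
and
\begin{align}
\beta^G_{ab}&=R_{ab}+\nabla_a\nabla_bf-\tfrac14H_{ace}H_b{}^{ce},\qquad \beta^B_{ab}=-\tfrac12D^cH_{cab},\nonumber\\
C&=R+2\nabla^2f-\nabla f\cdot\nabla f-\tfrac1{12}H\cdot H .\label{betas}
\end{align}
On $M$ they are evaluated on $(G,B,2\phi)$, and the lowest-order string equations are $\beta^G=\beta^B=C=0$ \cite{CFMP}. The quantity $\frac32\alpha'C$ is the amount by which the local central charge falls short of $\dim M$. On the string manifold they are evaluated on $(\bG,\bB,2\Phi)$ and denoted by $\bE^G,\bE^B,\bC$.

Consider a variation $\delta g=h$, $\delta b=\kappa$, and put $\omega=\delta f-\frac12\tr h$. The variation of the first three terms of $C$ is $-(R_{ab}+\nabla_a\nabla_bf)h^{ab}+D^aD^bh_{ab}+2\Delta_f\omega$. That of the last term is $\frac14H_{ace}H_b{}^{ce}h^{ab}-\frac12H^{abc}\nabla_a\kappa_{bc}$. Hence
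\begin{equation}\label{dC}
\delta C=-\beta^G\cdot h-\beta^B\cdot\kappa+D^aV_a+2\Delta_f\omega,\qquad
V_a:=D^bh_{ab}-\tfrac12H_{ace}\kappa^{ce},
\end{equation}
and
\begin{equation}\label{dS}
\delta\int C\,dm=-\int\big(\beta^G\cdot h+\beta^B\cdot\kappa+C\omega\big)\,dm .
\end{equation}
The action (\ref{action}) is of this form up to a total derivative, so its equations of motion are $\bE^G=\bE^B=\bC=0$. Invariance of (\ref{dS}) under diffeomorphisms and gauge transformations gives
\begin{equation}\label{bianchi}
D^b\beta^G_{ab}-\tfrac12H_a{}^{ce}\beta^B_{ce}=\tfrac12\nabla_aC,\qquad D^a\beta^B_{ab}=0 .
\end{equation}

The one-loop RG flow on $M$, with $s$ increasing toward the infrared, is
\begin{equation}\label{RG}
\partial_sG=-2\beta^G,\qquad \partial_sB=-2\beta^B,\qquad \partial_s\big(2\phi-\log\sqrt{|G|}\big)=C .
\end{equation}
The last equation is the usual dilaton flow $\partial_s\phi=\nabla^2\phi-2\nabla\phi\cdot\nabla\phi+\frac1{12}H\cdot H$. Along the flow $\omega=C$, and (\ref{bianchi}) gives $V=-\nabla C$. Then (\ref{dC}) becomes the known evolution equation \cite{Streets}
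\begin{equation}\label{Cflow}
\partial_sC=\Delta_fC+2\beta^G\cdot\beta^G+2\beta^B\cdot\beta^B .
\end{equation}

\section{Running string background configuration}

In this section, we let the embedded background depend on $\bt$ and determine when the configuration is a solution.

\subsection{Decomposition of the equations of motion}

We first take arbitrary $\bt$-dependent fields $g,b,f,A$ on $Y$, with $A\neq0$, and set
\begin{equation}\label{split}
\bG=A\,d\bt^2+g,\qquad \bB=b,\qquad 2\Phi=f .
\end{equation}
We call $A$ the lapse. An overdot denotes $\partial/\partial\bt$, and
\[
k=\dot g,\qquad l=\dot b,\qquad W=\dot f-\tfrac12\tr k,\qquad u=\tfrac12\log|A|,\qquad u_a=\nabla_au .
\]
Then $\bH_{0ab}=l_{ab}$, and the Christoffel symbols with an index $0$ are
\begin{equation}\label{Gamma}
\Gamma^0_{ab}=-\frac{k_{ab}}{2A},\quad \Gamma^0_{0a}=u_a,\quad \Gamma^0_{00}=\dot u,\quad
\Gamma^a_{0b}=\tfrac12k^a{}_b,\quad \Gamma^a_{00}=-\tfrac12\nabla^aA .
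\end{equation}
The Ricci tensor is
\begin{align*}
\bR_{ab}&=R_{ab}-\nabla_a\nabla_bu-u_au_b-\frac1{2A}\Big(\dot k_{ab}-\dot uk_{ab}+\tfrac12(\tr k)k_{ab}-k_{ac}k_b{}^c\Big),\\
\bR_{0a}&=\tfrac12(\nabla^b-u^b)k_{ab}-\tfrac12(\nabla_a-u_a)\tr k,\\
\bR_{00}&=-\tfrac12(\partial_{\bt}-\dot u)\tr k-\tfrac14k\cdot k-A(\nabla^2u+u^au_a).
\end{align*}
Adding the dilaton and $\bH$ terms, we obtain the evolution equations
\begin{equation}\label{evol}
\bE^G_{ab}=\beta^G_{ab}+\frac{W}{2A}k_{ab}+U^G_{ab},\quad\
\bE^B_{ab}=\beta^B_{ab}+\frac{W}{2A}l_{ab}+U^B_{ab},\quad\
\bC=C-\frac{W^2}{A}+U^C,
\end{equation}
where $\beta^G,\beta^B,C$ are those of $(g,b,f)$ and
\begin{align}
U^G_{ab}&=-\nabla_a\nabla_bu-u_au_b+\frac1{2A}\big(-\dot k_{ab}+\dot uk_{ab}+k_{ac}k_b{}^c-l_{ac}l_b{}^c\big),\nonumber\\
U^B_{ab}&=-\tfrac12u^cH_{cab}+\frac1{2A}\big(-\dot l_{ab}+\dot ul_{ab}+k_a{}^cl_{cb}+k_b{}^cl_{ac}\big),\label{U}\\
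U^C&=\frac1A\Big(2\bE^G_{00}+\tfrac14(k\cdot k+l\cdot l)\Big).\nonumber
\end{align}
The remaining components, which we call the constraints, are
\begin{align}
\bE^G_{0a}&=\tfrac12D^bk_{ab}-\tfrac14H_{ace}l^{ce}+\nabla_aW-Wu_a-\tfrac12k_{ab}u^b,\nonumber\\
\bE^B_{0a}&=\tfrac12(D^b-u^b)l_{ba},\label{constr}\\
\bE^G_{00}&=\dot W-\dot uW-\tfrac14(k\cdot k+l\cdot l)-\tfrac12\Delta_fA+Au^au_a .\nonumber
\end{align}
These formulas are exact for every $N$.

\subsection{The configuration}

The running string background configuration is the following special case of (\ref{split}):
\begin{description}
\item[Metric:] $g=\hat G$ and $A=\hat\rho$, that is, $\bG_{00}=\int d\bs\,\bar e\,\delta_{\bs\bs}\,\rho(X(\bs),\bt)$.
\item[Scalar field:] $\Phi=\hat\phi$.
\item[2-form field:] $b=\hat B$.
\end{description}
Here $G,B,\phi$ and the new scalar $\rho$ are smooth fields on $M$ that depend on $\bt$ and not on $N$. The signature of $G$ is arbitrary. We assume only that $\rho(\cdot,\bt)$ is not identically zero at any time. For a static background and a negative constant $\rho$, a rescaling of $\bt$ gives (\ref{static}).

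For a scalar $T$ we write $\av T=\hat T/N$ for its average along the string. We have $W=\hat w$, where $w=\partial_{\bt}(2\phi-\log\sqrt{|G|})$. The size of a symmetric or antisymmetric tensor is measured by
\begin{equation}\label{norm}
\|\bE\|^2=\sum_{a,b}(\bE_{ab})^2+\frac2{|A|}\sum_a(\bE_{0a})^2+\frac{(\bE_{00})^2}{A^2},
\end{equation}
in frames that are orthonormal for a positive metric on $M$, which is independent of $N$.

We say that the configuration \emph{is a solution in the continuum limit} if $\|\bE^G\|$, $\|\bE^B\|$ and $\bC/N$ tend to zero as $N\to\infty$, uniformly on every region of the following kind: the $x_i$ and $\bt$ lie in fixed compact sets, and $|\av\rho|\ge\delta$ for a fixed $\delta>0$. The last condition keeps the metric nondegenerate, and excludes no string if $\rho$ has a definite sign and $\delta$ is small. We divide $\bC$ by $N$ because it is a sum over the string. This normalization will be removed in Sec.~4.

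On such a region $|A|\ge\delta N$ and $\dot u=O(1)$, while $u_a=\partial_\mu\rho(x_i)/2A=O(N^{-1})$ for $a=(\mu i)$. With $\gamma=\av w/\av\rho$, eqs.~(\ref{evol})--(\ref{constr}) become
\begin{align}
\bE^G_{(\mu i)(\nu j)}&=\delta_{ij}\big[\beta^G_{\mu\nu}+\tfrac12\gamma\dot G_{\mu\nu}\big](x_i)+\delta_{ij}O(N^{-1})+O(N^{-2}),\nonumber\\
\bE^B_{(\mu i)(\nu j)}&=\delta_{ij}\big[\beta^B_{\mu\nu}+\tfrac12\gamma\dot B_{\mu\nu}\big](x_i)+\delta_{ij}O(N^{-1}),\nonumber\\
\bC/N&=\av C-\av w^2/\av\rho+O(N^{-1}),\nonumber\\
\bE^G_{0(\mu i)}&=\big[\tfrac12D^\nu\dot G_{\mu\nu}-\tfrac14H_\mu{}^{\nu_1\nu_2}\dot B_{\nu_1\nu_2}+\partial_\mu w-\tfrac12\gamma\,\partial_\mu\rho\big](x_i)+O(N^{-1}),\label{lead}\\
\bE^B_{0(\mu i)}&=\tfrac12D^\nu\dot B_{\nu\mu}(x_i)+O(N^{-1}),\nonumber\\
\bE^G_{00}/N&=\big\langle\dot w-\tfrac12\gamma\dot\rho-\tfrac14(\dot G\cdot\dot G+\dot B\cdot\dot B)-\tfrac12\Delta_f\rho\big\rangle+O(N^{-1}).\nonumber
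\end{align}
The second time derivatives of $G$ and $B$ have dropped out. The error terms contribute $O(N^{-1/2})$ to the norm (\ref{norm}).

\subsection{Equivalence with the renormalization group flow}

At this stage the friction coefficient $\gamma$ depends on the whole string. We show that the dilaton equation removes this dependence.

Suppose that the configuration is a solution in the continuum limit. Fix $\bt$, a point $y$ with $\rho(y)\ne0$, and an arbitrary point $x$. Place $\lfloor\theta N\rfloor$ sites at $x$ and the others at $y$. For small $\theta\geq0$ these strings lie in one of the regions above. As $N\to\infty$, the third line of (\ref{lead}) gives $\av C\av\rho=\av w^2$. This is a polynomial identity in $\theta$, and its coefficients give
\[
C(y)\rho(y)=w(y)^2,\qquad C(x)\rho(y)+C(y)\rho(x)=2w(x)w(y),\qquad C(x)\rho(x)=w(x)^2 .
\]
Put $\gamma_0=w(y)/\rho(y)$. The first two relations imply $C(x)=2\gamma_0w(x)-\gamma_0^2\rho(x)$. The third then reads $(w(x)-\gamma_0\rho(x))^2=0$. Thus $w=\gamma_0\rho$ and $C=\gamma_0^2\rho$ on all of $M$, and $\gamma=\gamma_0$ is a smooth function of $\bt$ alone.

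The brackets in (\ref{lead}) are now local fields on $M$. The point $x$ is occupied by a positive fraction of the sites, so the leading terms in the first, second, fourth and fifth lines must vanish at $x$. The last line is linear in $\theta$, so the averaged function must vanish at $x$ as well. We obtain
\begin{equation}\label{cond1}
\gamma\dot G=-2\beta^G,\qquad\gamma\dot B=-2\beta^B,\qquad w=\gamma\rho,\qquad C=\gamma^2\rho,
\end{equation}
and
\begin{gather}
D^\nu\dot G_{\mu\nu}-\tfrac12H_\mu{}^{\nu_1\nu_2}\dot B_{\nu_1\nu_2}+\gamma\,\partial_\mu\rho=0,\qquad D^\nu\dot B_{\nu\mu}=0,\nonumber\\
2\dot\gamma\rho+\gamma\dot\rho-\Delta_f\rho-\tfrac12(\dot G\cdot\dot G+\dot B\cdot\dot B)=0 .\label{cond2}
\end{gather}
Conversely, if (\ref{cond1}) and (\ref{cond2}) hold for some function $\gamma(\bt)$, all the leading terms in (\ref{lead}) vanish.

On an interval where $\gamma\neq0$, introduce $s$ by $ds=d\bt/\gamma$. Then (\ref{cond1}) is the flow (\ref{RG}) together with $\rho\,d\bt^2=C\,ds^2$. Moreover, (\ref{cond2}) gives no further condition. Its first two equations, multiplied by $\gamma$, are the identities (\ref{bianchi}). Its last equation, multiplied by $\gamma^2$, is (\ref{Cflow}).

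On an interval where $\gamma\equiv0$, eq.~(\ref{cond1}) says that the background is on shell at each time and that $w=0$. A static background with constant $\rho$ satisfies (\ref{cond2}), and for it the error terms vanish identically. If $M$ is closed, connected and Riemannian, this is the only case. Indeed, integrating the last equation of (\ref{cond2}) against $dm$ gives $\dot G=\dot B=0$. It follows that $\rho$ is constant on $M$ and that $\dot\phi=0$.

Intervals of these two kinds cover a dense set of times, and the conditions are continuous in $\bt$. We have therefore proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{The running configuration is a solution in the continuum limit if and only if (\ref{cond1}) and (\ref{cond2}) hold for some function $\gamma(\bt)$. Where $\gamma\ne0$, this means exactly that, after a reparametrization of time, $(G,B,\phi)$ obeys the RG flow (\ref{RG}) and}
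\begin{equation}\label{lift}
\bG=\hat C\,ds^2+\hat G,\qquad\bB=\hat B,\qquad\Phi=\hat\phi .
\end{equation}
\emph{Where $\gamma\equiv0$, the background is on shell. This branch contains the solutions of \cite{HS}. On a closed connected Riemannian target it contains nothing else, up to the parametrization and the signature of $\bt$.}

\medskip
The signature of the string geometry time is thus fixed by the off-shell background. It is timelike on strings with $\av C<0$ and spacelike on strings with $\av C>0$. The same correlation with the central charge holds for the Liouville direction \cite{ST}.

As a check, take an Einstein metric with $R_{\mu\nu}(G_0)=\Lambda G_{0\mu\nu}$, $\Lambda\neq0$, together with $B=0$ and a constant $\phi$. The flow is $G=rG_0$ with $r=1-2\Lambda s$, and (\ref{lift}) is $\bG=n\Lambda\,ds^2/r+r\hat G_0$ with $n=N\dim M$. If $n$ is replaced by $n-1$, this is the Ricci-flat cone over $Y$. A relative correction of order $1/N$ therefore makes this solution exact.

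\section{Corrections in $1/N$}

In this section, we correct (\ref{lift}) to every order in $1/N$. Let $M$ be closed, connected and Riemannian. Let $(G,B,\phi)$ be a smooth solution of (\ref{RG}) on $[0,T]$ for which $C$ vanishes nowhere. We take $\bt=s$, write $\psi=(g,b,f)$ and $\psi_0=(\hat G,\hat B,2\hat\phi)$, and fix the time coordinate by
\begin{equation}
A=W .
\end{equation}
The evolution equations (\ref{evol}) then read
\begin{equation}\label{FU}
F(\psi)+U(\psi)=0,\qquad F=\big(\beta^G+\tfrac12\dot g,\ \beta^B+\tfrac12\dot b,\ C-W\big),\qquad U=(U^G,U^B,U^C),
\end{equation}
and $F(\psi_0)=0$.

\subsection{Counting rules}

The corrections couple different points of the string. We control them by bounds of the type used for cumulants in mean-field theory. A tensor $Z$ of rank $r$ on $Y$ splits into blocks $Z_{i_1\cdots i_r}$, where the label $i_1$ specifies the factor of $Y$ to which the first index belongs, and so on. We write $Z\in\cT^m$ if, for all $j$ and $q$,
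\begin{equation}\label{class}
\big|(\partial_s^j\nabla^qZ)_{i_1\cdots i_{q+r}}\big|\le c_{jq}\,N^{m+1-|J|},\qquad J=\{i_1,\dots,i_{q+r}\},
\end{equation}
on $Y\times[0,T]$, with constants independent of $N$ and of the labels. Here $|J|$ is the number of distinct labels. The connection and the norm are those of $\hat G$. The connections at two different times differ by a tensor of the form $\hat T$, so it does not matter at which time they are taken. The following rules hold.

\begin{description}
\item[(a)] \emph{Every $\hat T$ lies in $\cT^0$. Derivatives, time integrals and traces preserve $\cT^m$.}

Only the trace needs a comment. It is a sum over a label $i$. There are at most $|J|$ terms with $i\in J$, each of size $N^{m+1-|J|}$, and at most $N$ other terms, each of size $N^{m-|J|}$.

\item[(b)] \emph{The tensor product of $\cT^m$ and $\cT^{m'}$ lies in $\cT^{m+m'+1}$. If at least one index is contracted between the two factors, the product lies in $\cT^{m+m'}$.}

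After using the Leibniz rule, the two factors have label sets with $J_1\cup J_2=J$. The first claim follows from $|J_1|+|J_2|\ge|J|$. For the second, the contracted label $i$ occurs in both factors, and $|J_1\cup\{i\}|+|J_2\cup\{i\}|\ge|J\cup\{i\}|+1$. We then sum over $i$ as in (a).

\item[(c)] \emph{If $A\in\cT^0$ and $|A|\ge\delta N$, then $1/A\in\cT^{-2}$. Hence division by $A$ lowers $m$ by one, and $u_a,\dot u\in\cT^{-1}$.}

A derivative of $1/A$ is a sum of terms $A^{-1-r}$ times $r$ derivatives of $A$. Each such term is bounded by a constant times $N^{-1-|J|}$.

\item[(d)] \emph{If $h\in\cT^{-1}$ and $N$ is large, then $\hat G+h$ is positive and $(\hat G+h)^{-1}-\hat G^{-1}\in\cT^{-1}$.}

The blocks of $h$ are bounded by $(c/N)(\delta_{ij}+1/N)$. The square of the matrix $\delta_{ij}+1/N$ is at most three times itself, entry by entry. The Neumann series for $Z=(\hat G+h)^{-1}$ therefore converges, with blocks bounded by a constant times $\delta_{ij}+1/N$. The derivatives of $Z$ are contracted products of $Z$ with derivatives of $\hat G+h$, so the counting in (b) gives $Z\in\cT^0$. Finally, $Z-\hat G^{-1}=-Zh\hat G^{-1}$.
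\end{description}

Now let $\psi-\psi_0\in\cT^{-1}$. Then $A-\hat C\in\cT^{-1}$, so that $|A|\geq\delta N$ for large $N$. Applying the rules term by term, we find that $U\in\cT^{-1}$ and that the constraints (\ref{constr}) lie in $\cT^0$. If $\psi$ is changed by $\eta\in\cT^{-p}$ with $p\ge1$, then in each term of the difference one factor drops by $p$ orders. Every term of $F$ is a contraction in which all factors are connected to each other, so the second part of (b) applies to it. Hence
\begin{equation}\label{quad}
U(\psi+\eta)-U(\psi)\in\cT^{-p-1},\qquad F(\psi+\eta)-F(\psi)-F'\eta\in\cT^{-p-1},
\end{equation}
where $F'$ is the linearization of $F$ at $\psi_0$.

\subsection{The linearized equations}

We show that for every $r=(r^G,r^B,r^C)\in\cT^m$, the equation $F'\eta=r$ has a solution $\eta\in\cT^m$ that vanishes at $s=0$. We separate the gauge terms in the manner of DeTurck \cite{DeTurck}.

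We describe $\eta$ by $(h,\kappa,\omega)$ as in (\ref{dC}), and put $\xi_a=V_a+\nabla_a\omega$ and $\zeta_b=D^a\kappa_{ab}$. Varying (\ref{betas}), and using $\delta W=\dot\omega$, we find
\begin{equation}\label{lin}
F'\eta=\begin{pmatrix}\frac12(\dot h-\Delta_fh)+P\\[2pt]\frac12(\dot\kappa-\Delta_f\kappa)+Q\\[2pt]-\dot\omega+\Delta_f\omega-\beta^G\cdot h-\beta^B\cdot\kappa\end{pmatrix}+\mathcal G(\xi,\zeta),\qquad
\mathcal G(\xi,\zeta)=\begin{pmatrix}\frac12\mathcal L_\xi g\\[2pt]\frac12(\iota_\xi H+d\zeta)\\[2pt]D^a\xi_a\end{pmatrix},
\end{equation}
where all coefficients are those of $\psi_0$ and
\begin{align*}
P_{ab}={}&-R_{acbe}h^{ce}+(R_{c(a}+\nabla_c\nabla_{(a}f)h_{b)}{}^c+\tfrac12H_{ace}H_b{}^c{}_{e'}h^{ee'}\\
&-H_{(a}{}^{ce}\nabla_{|c}\kappa_{e|b)}+\tfrac12\kappa_{ce}\nabla_{(a}H_{b)}{}^{ce},\\
Q_{ab}={}&\tfrac12[D^c,\nabla_a]\kappa_{cb}-\tfrac12[D^c,\nabla_b]\kappa_{ca}+\tfrac12h^{ce}\nabla_cH_{eab}\\
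&+H_{ce[b}\nabla^ch_{a]}{}^e+\tfrac14H_{eab}H^{ecc'}\kappa_{cc'} .
\end{align*}
The commutators are algebraic in the curvature and $\nabla\nabla f$. In each term of $P$ and $Q$, the coefficient has the form $\hat T$ and carries a free index. It is contracted with at least one index of $h$ or $\kappa$, and with the derivative acting on them if there is one. Therefore the $(i,j)$ blocks of $P$ and $Q$ involve only the $(i,j)$ and $(j,i)$ blocks of $h$ and $\kappa$, and their first derivatives along $x_i$ and $x_j$.

We first drop $\mathcal G$. The remaining system is linear and strictly parabolic on the closed manifold $Y$, so it has a smooth solution $\tilde\eta=(h,\kappa,\omega)$ with zero initial data. To estimate it, fix $q$ and a set of labels $J$. Let $\Theta$ be the sum of the squared norms of those blocks of $\nabla^{q'}h$ and $\nabla^{q'}\kappa$, $q'\le q$, whose label set is exactly $J$. The number of these blocks is bounded independently of $N$.

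The operator $\Delta_f$ is a sum of one-site operators and acts on each block separately. Commuting a derivative along $x_i$ through $\partial_s-\Delta_f$, $P$ and $Q$ produces bounded coefficients at $x_i$ that act only on indices with label $i$. None of these operations changes the label set. The equations for the chosen blocks therefore close among themselves. Their first-order terms are absorbed by the gradient term in $\Delta_f\Theta$, using the Cauchy--Schwarz inequality. This gives
\begin{equation}
\partial_s\Theta\le\Delta_f\Theta+c\,\Theta+c\,N^{2(m+1-|J|)},
\end{equation}
with $c$ independent of $N$. By the maximum principle, $\Theta\le e^{cT}N^{2(m+1-|J|)}$. This is (\ref{class}) for $j=0$, and the time derivatives are then bounded by the equations themselves. Hence $h,\kappa\in\cT^m$. The source of the equation for $\omega$ now lies in $\cT^m$ by (b), and the same argument gives $\omega\in\cT^m$.

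We have $F'\tilde\eta=r+\mathcal G(\xi,\zeta)$ with $\xi,\zeta\in\cT^m$. To remove the last term, consider the gauge variation generated by a vector field $v$ and a one-form $\chi$,
\[
\eta_{v,\chi}:\qquad h=\mathcal L_vg,\qquad\kappa=\iota_vH+d\chi,\qquad\omega=-D_av^a .
\]
The tensors (\ref{betas}) are covariant and $F(\psi_0)=0$, so only the time derivatives of the parameters survive:
\[
F'\eta_{v,\chi}=\mathcal G(\dot v,\ \dot\chi-\iota_vl).
\]
We choose $v=\int_0^s\xi\,ds'$ and $\chi=\int_0^s(\zeta+\iota_vl)\,ds'$. Then $\eta=\tilde\eta-\eta_{v,\chi}$ is the required solution.

\subsection{Iteration and constraints}

For $\psi=\psi_0$, the left-hand side of (\ref{FU}) lies in $\cT^{-1}$. Suppose that for some $\psi$ it equals $r\in\cT^{-p}$. We solve $F'\eta=-r$ with $\eta\in\cT^{-p}$ and replace $\psi$ by $\psi+\eta$. By (\ref{quad}), the new left-hand side lies in $\cT^{-p-1}$. For any $p$, we can thus arrange that $\bE^G_{ab},\bE^B_{ab},\bC\in\cT^{-p}$.

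It remains to check the constraints. We write the identities (\ref{bianchi}) on the string manifold, use (\ref{Gamma}), and set $A=W$. The terms proportional to $W/A$ are the constraints themselves, and we move them to the left:
\begin{align}
\bE^B_0{}^a={}&(D_b+u_b)\bE^{B\,ba}+A^{-1}(\partial_s-\dot u)\bE^B_0{}^a,\nonumber\\
\bE^G_{0a}={}&(D^b+u^b)\bE^G_{ab}-\tfrac12H_a{}^{ce}\bE^B_{ce}-\tfrac12\nabla_a\bC\nonumber\\
&+A^{-1}\big[(\partial_s-\dot u)\bE^G_{0a}-u_a\bE^G_{00}+l_{ac}\bE^B_0{}^c\big],\label{boot}\\
\bE^G_{00}={}&(D^a+u^a)\bE^G_{0a}-\tfrac12k^{ab}\bE^G_{ab}-\tfrac12l^{ab}\bE^B_{ab}-\tfrac12\dot\bC+A^{-1}(\partial_s-2\dot u)\bE^G_{00}.\nonumber
\end{align}
Suppose that the three constraints lie in $\cT^{-q}$ with $q<p$. By rule (c), the first two equations place $\bE^B_{0a}$ and $\bE^G_{0a}$ in $\cT^{-q-1}$. The third then does the same for $\bE^G_{00}$. Starting from $q=0$, we reach $q=p$. We conclude as follows.

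\medskip\noindent\textbf{Theorem 2.} \emph{Let $M$ be closed, connected and Riemannian, and let $(G,B,\phi)$ be an RG trajectory on $[0,T]$ with $C$ nowhere zero. For every $p\geq1$ and all large $N$, there are fields of the form (\ref{split}) that differ from (\ref{lift}) by terms in $\cT^{-1}$, and for which all components of $\bE^G$, $\bE^B$ and $\bC$ lie in $\cT^{-p}$. In particular,}
\[
\|\bE^G\|+\|\bE^B\|+|\bC|=O(N^{1-p})
\]
\emph{uniformly over all strings and all $s\in[0,T]$.}

\section{Corrections in $\alpha'$}

In this section, we add higher-derivative terms $\sum_{n\ge1}\alpha'^nL_n$ to the bracket in (\ref{action}). We give a condition under which the truncation remains consistent.

A complete contraction of the tensors $\nabla^q\bR_{IJKL}$ and $\nabla^q\bH_{IJK}$ defines a graph, with a vertex for each factor and an edge for each contracted pair of indices. We call the contraction \emph{nonseparable} if its graph has at least two vertices, has no edge from a vertex to itself, and stays connected when any one vertex or any one edge is removed. We assume that each $L_n$ is a finite linear combination of nonseparable contractions. The first correction of the bosonic string is of this type. In the scheme of Metsaev and Tseytlin \cite{MT}, it is
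\begin{align}
4L_1={}&\bR_{IJKL}\bR^{IJKL}-\tfrac12\bR^{IJKL}\bH_{IJP}\bH_{KL}{}^P-\tfrac18\bH_{IKL}\bH_J{}^{KL}\bH^I{}_{PQ}\bH^{JPQ}\nonumber\\
&+\tfrac1{24}\bH_{IJK}\bH^I{}_L{}^P\bH^J{}_P{}^Q\bH^K{}_Q{}^L .\label{MT}
\end{align}
The four graphs are a multiple edge, a triangle, a square and a tetrahedron.

We define the corrected $\bE^G,\bE^B,\bC$ by varying the corrected action as in (\ref{dS}). The contribution of $L_n$ to $\bC$ is $L_n$ itself. We claim that its contributions to $\bE^G$ and $\bE^B$ are sums of connected contractions, with both free indices on the same connected graph.

A variation acts either on an edge or on a vertex. Varying the inverse metric on an edge cuts that edge, and the graph stays connected. The variation of a vertex $\nabla^qT$ is a sum of two kinds of terms, as one sees by induction on $q$. The first kind is a derivative of $h$ or $\kappa$ that carries all the indices of the vertex. The second kind is a derivative of $h$ contracted exactly once with a derivative of $T$. No trace of $h$ occurs, because no edge joins the vertex to itself.

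The rest of the graph is connected by assumption. In a term of the second kind, the factor containing $T$ keeps at least two indices of the original vertex, so it is attached to the rest. Removing the factor containing $h$ or $\kappa$ therefore leaves a connected graph. Finally, each integration by parts applies $D_I$ to this graph. This either differentiates a vertex or attaches $\nabla f$ by an edge, and preserves connectedness. The claim follows.

On the static configuration (\ref{static}), every factor has the form $\hat T$. A connected contraction forces all its factors to sit at the same site. Consequently, $\bE^G$, $\bE^B$ and $\bC$ are the sums over sites of the corresponding corrected tensors on $M$, and their components with an index $0$ vanish. They vanish for all strings if and only if the corrected tensors on $M$ vanish. Connectedness of $L_n$ alone would not suffice for this argument. For example, the variation of $\bR_{IJ}\bR^{IJ}$ contains $\bG_{IJ}$ times a scalar, which brings back the extra summation encountered in \cite{HS}.

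For the running solutions, we treat $\alpha'$ as a formal parameter. We keep $A=W$ and write $\psi=\psi^{(0)}+\sum_{j\ge1}\alpha'^j\eta_j$, where $\psi^{(0)}$ is given by Theorem~2 and $\eta_j\in\cT^0$. All the following statements hold for each coefficient of $\alpha'$.

By (\ref{Gamma}), $\Gamma^0_{IJ}\in\cT^{-1}$ and $\Gamma^a_{0I}\in\cT^0$. Hence all components with lower indices of the curvature, of $\bH$, of $\nabla\Phi$ and of their covariant derivatives lie in $\cT^0$. A contraction over the index $0$ contains $1/A$. By rules (b) and (c), it is thus bounded in the same way as a contraction over $a$. Assembling a connected graph along a spanning tree, we see that every connected contraction lies in $\cT^0$.

The coefficient of $\alpha'^j$ in the evolution equations is therefore $(F'+K)\eta_j+r_j$. Here $r_j\in\cT^0$ depends only on the lower orders, and the operator $K$ maps $\cT^m$ to $\cT^{m-1}$. By applying Sec.~4.2 $p$ times, we choose $\eta_j$ so that this coefficient lies in $\cT^{-p}$. The identities (\ref{boot}) follow from gauge invariance alone, so they hold for the corrected tensors and give the constraints as before. We have proved the following.

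\medskip\noindent\textbf{Theorem 3.} \emph{Suppose that all $L_n$ are sums of nonseparable contractions.}
\begin{itemize}
\item[(i)] \emph{For every $N$, and to all orders in $\alpha'$, the configuration (\ref{static}) solves the corrected string geometry model if and only if $(G,B,\phi)$ solves the equations of the same corrected action on $M$.}
\item[(ii)] \emph{For all $n$ and $p$, the solution of Theorem~2 can be corrected so that the coefficients of $\alpha'^0,\dots,\alpha'^n$ in all the equations of motion lie in $\cT^{-p}$.}
\end{itemize}

\section{Equations that determine a string background}

We return to the model (\ref{action}) and take $M$ closed, connected and Riemannian. The energy of \cite{HS} is an integral of terms containing $\nabla\phi$ or $H$, to be minimized over on-shell backgrounds. On such a target it vanishes for all of them. Indeed, $C-\tr\beta^G=0$ reads $\Delta_ff+\frac16H\cdot H=0$ with $f=2\phi$. Integration against $dm$ gives $H=0$, and then $\phi$ is constant. A useful energy must therefore be evaluated off shell, and Theorem~1 supplies the dynamics there.

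We define
\begin{equation}
\mathcal E(G,B)=-\lambda(G,B),\qquad\lambda=\min\Big\{\int_MC\,dm\ :\ \int_Mdm=1\Big\},
\end{equation}
where the minimum is taken over $\phi$. The functional $\lambda$ is that of Perelman \cite{Perelman}, extended to $B\neq0$ in \cite{OSW}. It is the lowest eigenvalue of $-4\nabla^2+R-\frac1{12}H\cdot H$. The minimizer $\phi_*$ is unique, and $C=\lambda$ everywhere for $\phi=\phi_*$. With this dilaton, $N\mathcal E$ is minus the static action per unit time and unit weighted volume, and it also equals $-\bG_{00}$ in (\ref{lift}).

Every pair $(G,B)$ with $\lambda\ne0$ is the starting point of a solution of string geometry. Indeed, the flow (\ref{RG}) is the generalized Ricci flow coupled to a linear heat equation for the dilaton, up to a diffeomorphism and a gauge transformation. It therefore exists for a short time \cite{GFS,Streets}. If we start from $\phi=\phi_*$, then $C$ remains nonzero for a short time, and Theorem~2 applies. If $\lambda>0$, then (\ref{Cflow}) and the maximum principle keep $C$ positive as long as the flow exists.

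Along the flow, $\beta^G$ and $\beta^B$ differ from their values $\beta_*^G,\beta_*^B$ at $\phi_*$ by a diffeomorphism and a gauge transformation, which do not change $\lambda$. Eq.~(\ref{dS}) then gives the monotonicity formula of \cite{Perelman,OSW},
\begin{equation}
\frac{d\mathcal E}{ds}=-2\int_M\big(\beta_*^G\cdot\beta_*^G+\beta_*^B\cdot\beta_*^B\big)\,dm_*\le0 .
\end{equation}
By Theorem~1, this is now a statement about the string geometry time, oriented by increasing $s$. The energy of a running solution decreases strictly unless $\beta_*^G=\beta_*^B=0$.

For $B=0$, the outcome near a compact Ricci-flat metric $G_0$ follows from two theorems of Haslhofer and M\"uller \cite{HM}. If $G_0$ is a local maximum of $\lambda$, every Ricci flow that starts sufficiently close to $G_0$ exists for all $s$ and converges, modulo diffeomorphisms, to a Ricci-flat metric. If $G_0$ is not a local maximum, there is a nontrivial Ricci flow that converges to $G_0$, modulo diffeomorphisms, as $s\to-\infty$.

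Theorem~1 applies to these flows on every interval where $\lambda\neq0$. Its hypothesis holds there because $C\equiv0$ would make $e^{-\phi}$ a positive zero mode of the operator above, which would force $\lambda=0$. Therefore, within the running configurations with $B=0$, a compact Ricci-flat background is dynamically stable exactly when it is a local minimum of $\mathcal E$.

\section{Conclusion and Discussion}

We have determined when a string background that depends on the string geometry time gives a solution of the model (\ref{action}) in the continuum limit. An off-shell background does so precisely when it follows the one-loop RG flow, with the lapse given by the summed central charge deficit. The model thus contains the RG trajectories of the sigma model as well as its fixed points. Under the hypotheses of Theorem~2, these trajectories are solutions to all orders in $1/N$. We have also shown that nonseparable higher-derivative terms preserve the static truncation exactly, and that the running solutions persist in their presence.

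Several points remain open. The expansion in $1/N$ is asymptotic, and we have not shown that an exact solution exists at fixed $N$ for a general trajectory. The lapse degenerates as a vacuum is approached, so the statements of Sec.~6 refer to taking $N\to\infty$ before $s\to\infty$. They describe local relaxation, and do not single out one vacuum among several stable ones.

Concerning $\alpha'$, we have checked that the string effective action is nonseparable only at the order (\ref{MT}). We have also not identified the corrected running solutions of Theorem~3 with the multi-loop RG flow. It would be interesting to settle both questions, and to include the Ramond--Ramond and gauge fields of \cite{HST}.

\begin{thebibliography}{99}
\bibitem{Sato} M.~Sato, ``String geometry and non-perturbative formulation of string theory,'' Int.\ J.\ Mod.\ Phys.\ A \textbf{34} (2019) 1950126, arXiv:1709.03506.
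\bibitem{HS} M.~Honda and M.~Sato, ``String backgrounds in string geometry,'' Int.\ J.\ Mod.\ Phys.\ A \textbf{35} (2020) 2050176, arXiv:2003.12487.
\bibitem{HST} M.~Honda, M.~Sato and T.~Tohshima, ``Superstring backgrounds in string geometry,'' arXiv:2102.12779.
\bibitem{NST} K.~Nagasaki, M.~Sato and G.~Tanaka, ``The perturbative vacua in string geometry theory,'' arXiv:2309.10394.
\bibitem{Sato25} M.~Sato, ``Fundamental structure of string geometry theory,'' arXiv:2511.02310.
\bibitem{ST} C.~Schmidhuber and A.~A.~Tseytlin, ``On string cosmology and the RG flow in 2d field theory,'' Nucl.\ Phys.\ B \textbf{426} (1994) 187, arXiv:hep-th/9404180.
\bibitem{Perelman} G.~Perelman, ``The entropy formula for the Ricci flow and its geometric applications,'' arXiv:math/0211159.
\bibitem{CT} E.~Cabezas-Rivas and P.~M.~Topping, ``The canonical expanding soliton and Harnack inequalities for Ricci flow,'' arXiv:0911.5036.
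\bibitem{CFMP} C.~G.~Callan, D.~Friedan, E.~J.~Martinec and M.~J.~Perry, ``Strings in background fields,'' Nucl.\ Phys.\ B \textbf{262} (1985) 593.
\bibitem{Streets} J.~Streets, ``Scalar curvature, entropy, and generalized Ricci flow,'' arXiv:2207.13197.
\bibitem{DeTurck} D.~M.~DeTurck, ``Deforming metrics in the direction of their Ricci tensors,'' J.\ Diff.\ Geom.\ \textbf{18} (1983) 157.
\bibitem{MT} R.~R.~Metsaev and A.~A.~Tseytlin, ``Order $\alpha'$ (two-loop) equivalence of the string equations of motion and the $\sigma$-model Weyl invariance conditions,'' Nucl.\ Phys.\ B \textbf{293} (1987) 385.
\bibitem{OSW} T.~Oliynyk, V.~Suneeta and E.~Woolgar, ``A gradient flow for worldsheet nonlinear sigma models,'' Nucl.\ Phys.\ B \textbf{739} (2006) 441, arXiv:hep-th/0510239.
\bibitem{GFS} M.~Garcia-Fernandez and J.~Streets, \emph{Generalized Ricci Flow}, University Lecture Series \textbf{76}, American Mathematical Society, 2021.
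\bibitem{HM} R.~Haslhofer and R.~M\"uller, ``Dynamical stability and instability of Ricci-flat metrics,'' arXiv:1301.3219, Theorems 1.1 and 1.2.
\end{thebibliography}

\end{document}
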